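\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Vir}{\mathcal{V}ir}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A residue proof of the commutator formula for\\[3pt]
$G$-covariant $\phi$-coordinated quasi modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper gives a short proof, starting from the definitions, of Li's
commutator formula for $G$-covariant $\phi$-coordinated quasi modules over a
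T-type weak quantum vertex algebra. Each homogeneous component of a product of
two vertex operators, applied to a vector, is a rational function of one
variable, and the formula is the residue theorem for this function. We
illustrate the method with the deformed Virasoro algebra $\Vir_{p,-1}$.
\end{abstract}

\section{Introduction}

Weak quantum vertex algebras were introduced by Li \cite{li1}, following the
work of Etingof and Kazhdan \cite{ek}. To relate them to quantum affine
algebras, Li \cite{li2} defined $\phi$-coordinated quasi modules, where the
associativity of vertex operators is formulated through the substitution
$x_1=\phi(x,z)=xe^z$. In \cite{li3} he added covariance under a group $G$ with a
linear character $\chi$. The main theorem of that paper
(\cite[Theorem 4.19]{li3}; we use the numbering of the arXiv version) expresses
the braided commutator of two vertex operators on such a module $W$ as a finite
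sum of derivatives of delta functions.

In this paper we prove that theorem, in its full generality, by applying the
residue theorem to a rational function of one variable. No result of \cite{li2}
or \cite{li3} is used in the proof.

Let us describe the earlier arguments. The proof in \cite{li3} first carries
braided locality from the algebra to $W$, by \cite[Proposition 5.6]{li2}. It
then shows that the commutator has a unique decomposition into derivatives of
delta functions (\cite[Lemmas 2.1--2.3]{li3}). An auxiliary polynomial and a
three-term delta function identity (\cite[Lemma 5.8]{li2}) identify the
coefficients with products $a(\lambda x)^e_jb(x)$ of fields on $W$
(\cite[4.13--4.15]{li3}). Two more results (\cite[4.11, 4.16]{li3}) bring these
products back to the algebra and show that the remaining ones vanish. Chen,
Liao, Tan and Wang \cite{cltw} followed this route for vertex algebras and a
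general $\phi$. Jing, Kong, Li and Tan \cite{jklt} obtained generalized
commutator formulas for nonlocal vertex algebras, also by means of products of
fields and delta function calculus. The closest argument known to us is Kong's
recent transfer of relations from a nonlocal vertex algebra to its equivariant
modules \cite[Section 2.1]{kong}. It uses skew symmetry to compare the two
products after clearing denominators, expands their difference in derivatives
of delta functions, and examines the coefficients one pole at a time. These
later papers cover settings that we do not consider.

Our starting point is that a series in $W((x_1,x))$ has only finitely many terms
of each total degree. Consequently, for $w\in W$, the coefficient of any fixed
power of $x$ in $Y_W(u,tx)Y_W(v,x)w$ is a rational function $R(t)$. Every term
of the commutator formula comes from a Laurent expansion of this one function:
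\begin{center}
\begin{tabular}{ll}
at $t=\infty$: & the product of $Y_W(u,x_1)$ and $Y_W(v,x)$;\\
at $t=0$: & the braided product in the opposite order;\\
at $t=\chi(g)$: & the iterate $Y_W(Y(gu,z)v,x)$, where $t=\chi(g)e^z$.
\end{tabular}
\end{center}
The formula says that the residues of $t^mR(t)\,dt/t$ add up to zero. Thus we
need no products of fields, no three-term identity, and no decomposition whose
coefficients must be identified afterwards. The transfer of locality becomes an
equality of two rational functions.

Deducing commutators from rationality and Cauchy's theorem is classical for
vertex operator algebras; see \cite[Appendix]{flm} and \cite{fhl}. The
coordinate $t=e^z$ is familiar from Zhu's work \cite{zhu}, and operator products
with poles on shifted diagonals appear in \cite{fr}, \cite{gkk} and \cite{acj}.
Our use of skew symmetry follows the idea behind \cite[Proposition 5.6]{li2}.
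What we add is the observation that homogeneous components make the classical
method available for quasi modules, with no grading, dual space or convergence
assumption.

Sections 2 and 3 fix the notation and prove two standard facts, the residue
formula and skew symmetry. Section 4 contains the proof of the commutator
formula. Section 5 treats the example of $\Vir_{p,-1}$ and is not needed for
that proof.

\section{A result on formal calculus}

In this section we write the residue theorem as an identity of formal series.

We work over $\C$ with the conventions of \cite{flm}. Thus
$\delta(x)=\sum_{m\in\Z}x^m$, and $(x_1\pm x_2)^n$ is expanded in nonnegative
powers of the second variable. For a vector space $U$ we put
$U((x_1,x_2))=U[[x_1,x_2]][x_1^{-1},x_2^{-1}]$ and $U(t)=U\otimes\C(t)$. An
element $R$ of $U(t)$ has Laurent expansions
\[
\iota_\infty R\in U((t^{-1})),\qquad \iota_0R\in U((t)),\qquad
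R(\lambda e^z)\in U((z))\quad(\lambda\in\C^\times).
\]
Each expansion determines $R$ and respects multiplication by rational
functions. For $f\in\C(t)$, the usual iota notation reads
\[
\iota_{x_1,x}f(x_1/x)=(\iota_\infty f)(x_1/x),\qquad
\iota_{x,x_1}f(x_1/x)=(\iota_0f)(x_1/x),
\]
and $\iota_{x_2,x_1}f(e^{x_1-x_2})$ is the series $f(e^z)\in\C((z))$ evaluated
at $z=-x_2+x_1$.

\begin{lem}\label{lres}
For $R\in U(t)$ we have
\begin{equation}\label{eres}
\iota_\infty R-\iota_0R
=\sum_{\lambda\in\C^\times}\Res_z R(\lambda e^z)\,
\delta\left(\frac{\lambda e^z}{t}\right),
\end{equation}
where the term indexed by $\lambda$ is zero unless $\lambda$ is a pole of $R$.
\end{lem}

\begin{proof}
By linearity we may take $U=\C$. The coefficients of $t^{-m}$ in
$\iota_\infty R$ and in $\iota_0R$ are the integrals
$\frac{1}{2\pi i}\oint t^mR(t)\,dt/t$ over a large and a small circle about $0$.
Their difference is the sum of the residues at the points
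$\lambda\in\C^\times$. In the local coordinate $t=\lambda e^z$ we have
$dt/t=dz$, so the residue at $\lambda$ is $\Res_z(\lambda e^z)^mR(\lambda e^z)$.
\end{proof}

\section{Weak quantum vertex algebras}

In this section we recall the algebras in question from \cite{li1} and
\cite{li3}, together with their skew symmetry.

\begin{de}
A \emph{weak quantum vertex algebra} consists of a vector space $V$, a vector
$\vac\in V$ and a linear map $Y(\cdot,x):V\to\Hom(V,V((x)))$, subject to two
axioms. First, $Y(\vac,x)=1_V$ and $Y(a,x)\vac\in a+xV[[x]]$ for $a\in V$.
Second, each pair $a,b\in V$ admits finitely many $a^{(i)},b^{(i)}\in V$ and
$F_i\in\C((x))$ with
\begin{align}
&x_0^{-1}\delta\left(\frac{x_1-x_2}{x_0}\right)Y(a,x_1)Y(b,x_2)\nonumber\\
&\qquad-x_0^{-1}\delta\left(\frac{x_2-x_1}{-x_0}\right)
\sum_iF_i(x_2-x_1)Y(b^{(i)},x_2)Y(a^{(i)},x_1)\nonumber\\
&=x_2^{-1}\delta\left(\frac{x_1-x_0}{x_2}\right)Y(Y(a,x_0)b,x_2).
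\label{ejacobi}
\end{align}
It is of \emph{T-type} if each pair $u,v\in V$ admits $k\in\N$,
$u^{(i)},v^{(i)}\in V$ and $f_i\in\C(t)$ $(1\le i\le r)$ with
\begin{align}
&(x_1-x_2)^kY(u,x_1)Y(v,x_2)\nonumber\\
&\quad=(x_1-x_2)^k\sum_{i=1}^r\iota_{x_2,x_1}\bigl(f_i(e^{x_1-x_2})\bigr)
Y(v^{(i)},x_2)Y(u^{(i)},x_1).\label{eloc}
\end{align}
\end{de}

The next lemma is the $\mathcal S$-skew symmetry of \cite{li1}. We include the
standard proof.

\begin{lem}\label{lskew}
Relation \eqref{eloc} implies
\begin{equation}\label{eskew}
Y(u,z)v=\sum_{i=1}^rf_i(e^z)\,Y\bigl(Y(v^{(i)},-z)u^{(i)},z\bigr)\vac .
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{ejacobi} to $\vac$ and take $\Res_{x_1}$. The second term has no
negative powers of $x_1$ and drops out, leaving
$Y(a,x_0+x_2)Y(b,x_2)\vac=Y(Y(a,x_0)b,x_2)\vac$ in $V((x_0))[[x_2]]$. Substituting
$x_0=x_1-x_2$ we get
\begin{equation}\label{evac}
Y(a,x_1)Y(b,x_2)\vac=Y(Y(a,x_1-x_2)b,x_2)\vac\qquad(a,b\in V).
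\end{equation}
Enlarge $k$ so that $F(z)=z^k\sum_if_i(e^z)Y(v^{(i)},-z)u^{(i)}$ lies in
$V[[z]]$. Apply \eqref{eloc} to $\vac$, and use \eqref{evac} on the right with
$x_1$ and $x_2$ exchanged. This gives
\[
(x_1-x_2)^kY(u,x_1)Y(v,x_2)\vac=Y(F(x_1-x_2),x_1)\vac .
\]
Both sides are power series in $x_2$. Set $x_2=0$ and divide by $x_1^k$.
\end{proof}

\section{The commutator formula for $\phi$-coordinated quasi modules}

In this section we construct the rational functions described in the
introduction and deduce the commutator formula. The following notions are from
\cite{li2} and \cite{li3}.

\begin{de}
A \emph{$\phi$-coordinated quasi module} for a weak quantum vertex algebra $V$
is a vector space $W$ with a linear map $Y_W(\cdot,x):V\to\Hom(W,W((x)))$ such
that $Y_W(\vac,x)=1_W$ and each pair $a,b\in V$ admits a nonzero $P\in\C[t]$ with
\begin{gather}
P(x_1/x)Y_W(a,x_1)Y_W(b,x)\in\Hom(W,W((x_1,x))),\label{ecomp}\\
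P(e^z)Y_W(Y(a,z)b,x)
=\bigl(P(x_1/x)Y_W(a,x_1)Y_W(b,x)\bigr)\big|_{x_1=xe^z}.\label{eassoc}
\end{gather}
Let $V$ be of T-type, and let $G$ be a group of automorphisms of $V$ with a
linear character $\chi:G\to\C^\times$. Then $W$ is \emph{$G$-covariant} if
\begin{equation}\label{ecov}
Y_W(ga,x)=Y_W(a,\chi(g)x)\qquad(g\in G,\ a\in V)
\end{equation}
and each pair $a,b\in V$ satisfies \eqref{ecomp} for some $P$ whose zeros all lie
in $\chi(G)$.
\end{de}

Let $W$ be a $\phi$-coordinated quasi module and write
$Y_W(a,x)=\sum_{m\in\Z}a[m]x^{-m}$. Fix $w\in W$ and $N\in\Z$. For a series
$X(x_1,x)$ with coefficients in $\End W$, put
\[
\langle X\rangle=\text{the coefficient of $x^{-N}$ in $X(tx,x)w$},
\]
an element of $W[[t,t^{-1}]]$. The substitution $x_1=tx$ only relabels
monomials, so $X=0$ if and only if $\langle X\rangle=0$ for all $w$ and $N$. A
factor that is a series in $x_1/x$ comes out of the bracket as the same series
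in $t$. Since $b[m]w=0$ for large $m$, we have
\begin{equation}\label{emodes}
\langle Y_W(a,x_1)Y_W(b,x)\rangle
=\sum_{m\in\Z}a[m]\,b[N-m]w\;t^{-m}\in W((t^{-1})).
\end{equation}

\begin{prop}\label{prat}
For $a,b\in V$, the series \eqref{emodes} equals $\iota_\infty R_{a,b}$ for a
unique $R_{a,b}\in W(t)$. These functions have the following properties.

{\rm(a)} If $P\ne0$ satisfies \eqref{ecomp}, every pole of $R_{a,b}$ in
$\C^\times$ is a zero of $P$.

{\rm(b)} $R_{a,b}(e^z)=\langle Y_W(Y(a,z)b,x)\rangle$.

{\rm(c)} If \eqref{eloc} holds, then
\[
\iota_0R_{u,v}=\sum_{i=1}^r(\iota_0f_i)\,
\langle Y_W(v^{(i)},x)Y_W(u^{(i)},x_1)\rangle .
\]
\end{prop}

\begin{proof}
Let $P\neq0$ satisfy \eqref{ecomp}. An element of $W((x_1,x))$ has finitely many
terms of total degree $-N$, so
\[
L(t)=P(t)\,\langle Y_W(a,x_1)Y_W(b,x)\rangle
\]
is a Laurent polynomial. Hence \eqref{emodes} is the expansion at $\infty$ of
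$R_{a,b}=L/P$, which does not depend on $P$ because $\iota_\infty$ is injective.
This proves the first assertion and (a). If $P$ also satisfies \eqref{eassoc},
then applying that identity to $w$ and taking the coefficient of $x^{-N}$ gives
$P(e^z)\langle Y_W(Y(a,z)b,x)\rangle=L(e^z)$ in $W((z))$. This is (b).

By \eqref{emodes} we have $R_{a,\vac}(t)=t^{-N}a[N]w$, so (b) gives
$\langle Y_W(Y(a,z)\vac,x)\rangle=e^{-Nz}\langle Y_W(a,x)\rangle$. Now apply
$\langle Y_W(\cdot,x)\rangle$ to \eqref{eskew}. By this and (b), we obtain the
following identity at $t=e^z$, and therefore in $W(t)$:
\[
R_{u,v}(t)=\sum_{i=1}^rf_i(t)\,t^{-N}R_{v^{(i)},u^{(i)}}(1/t).
\]
By \eqref{emodes}, the expansion of $t^{-N}R_{b,a}(1/t)$ at $t=0$ is
\[
\sum_{m\in\Z}b[m]\,a[N-m]w\;t^{m-N}=\langle Y_W(b,x)Y_W(a,x_1)\rangle ,
\]
and (c) follows.
\end{proof}

We can now prove the commutator formula.

\begin{thm}[{\cite[Theorem 4.19]{li3}}]\label{tmain}
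Let $V$ be a T-type weak quantum vertex algebra, $G$ a group of automorphisms of
$V$ with a linear character $\chi$, and $W$ a $G$-covariant $\phi$-coordinated
quasi $V$-module. Let $u,v,u^{(i)},v^{(i)}\in V$ and $f_i\in\C(t)$ satisfy
\eqref{eloc} for some $k\in\N$. Then there are $g_1,\dots,g_n\in G$, with
$\chi(g_1),\dots,\chi(g_n)$ distinct, such that
\begin{align}
&Y_W(u,x_1)Y_W(v,x)-\sum_{i=1}^r\iota_{x,x_1}\bigl(f_i(x_1/x)\bigr)
Y_W(v^{(i)},x)Y_W(u^{(i)},x_1)\nonumber\\
&\quad=\Res_z\sum_{j=1}^nY_W(Y(g_ju,z)v,x)\,
e^{zx\frac{\partial}{\partial x}}
\delta\left(\frac{\chi(g_j)x}{x_1}\right).\label{emain}
\end{align}
If $\chi$ is injective, the sum on the right may be taken over all $g\in G$, and
only finitely many of the residues are nonzero.
\end{thm}

\begin{proof}
Choose $P$ with zeros in $\chi(G)$ that satisfies \eqref{ecomp} for the pair
$u,v$, and choose $g_1,\dots,g_n$ so that the $\chi(g_j)$ are its distinct zeros.
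These choices are independent of $w$ and $N$. Put $R=R_{u,v}$. By
Proposition~\ref{prat}, the bracket of the left side of \eqref{emain} is
$\iota_\infty R-\iota_0R$.

Let $g\in G$ and $\lambda=\chi(g)$. By \eqref{ecov} we have
$R_{gu,v}(t)=R(\lambda t)$. Since
$e^{zx\partial/\partial x}\delta(\lambda x/x_1)=\delta(\lambda xe^z/x_1)$,
Proposition~\ref{prat}(b) gives
\begin{equation}\label{eterm}
\left\langle\Res_zY_W(Y(gu,z)v,x)\,e^{zx\frac{\partial}{\partial x}}
\delta\left(\frac{\lambda x}{x_1}\right)\right\rangle
=\Res_zR(\lambda e^z)\,\delta\left(\frac{\lambda e^z}{t}\right).
\end{equation}
The poles of $R$ in $\C^\times$ are among the $\chi(g_j)$, by
Proposition~\ref{prat}(a). So the bracket of \eqref{emain} is exactly
\eqref{eres}. As $w$ and $N$ are arbitrary, \eqref{emain} holds.

If $\chi$ is injective and $g\notin\{g_1,\dots,g_n\}$, then $P(\lambda)\ne0$, so
\eqref{eterm} vanishes for all $w$ and $N$. This proves the last assertion.
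\end{proof}

\begin{rem}
In the arXiv version of \cite{li3}, the second term of \eqref{emain} is printed
with $\iota_{x_1,x}$. This is a misprint: with that expansion the product need
not exist, and Proposition 4.3 there, from which the term is taken, has
$\iota_{x,x_1}$.
\end{rem}

The proof allows an arbitrary rational weight with poles in
$\chi(G)\cup\{0,\infty\}$ at no extra cost (compare the generalized formulas in
\cite{jklt} and \cite{kong}).

\begin{coro}\label{cweight}
In the setting of Theorem~\ref{tmain}, let $h\in\C(t)$ have all its poles in
$\chi(G)\cup\{0,\infty\}$, and let $\Gamma\subset G$ be a set of representatives
for $G/\ker\chi$. Then
\begin{align*}
&\iota_{x_1,x}\bigl(h(x_1/x)\bigr)Y_W(u,x_1)Y_W(v,x)\\
&\qquad-\sum_{i=1}^r\iota_{x,x_1}\bigl((hf_i)(x_1/x)\bigr)
Y_W(v^{(i)},x)Y_W(u^{(i)},x_1)\\
&=\sum_{g\in\Gamma}\Res_zh(\chi(g)e^z)\,Y_W(Y(gu,z)v,x)\,
\delta\left(\frac{\chi(g)xe^z}{x_1}\right),
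\end{align*}
and only finitely many terms on the right are nonzero.
\end{coro}

\begin{proof}
The bracket of this identity is \eqref{eres} for $hR_{u,v}$. The term indexed by
$g$ vanishes unless $\chi(g)$ is a zero of $P$ or a pole of $h$.
\end{proof}

\section{An example: the deformed Virasoro algebra with $q=-1$}

In this section we recover \cite[Theorem 5.8]{li3} from
Corollary~\ref{cweight} and comment on its converse.

Let $p\in\C^\times$ not be a root of unity. A \emph{restricted module} for
$\Vir_{p,-1}$ (see \cite{skao}, \cite{bp}) is a vector space $W$ with a series
$T(x)=\sum_{m\in\Z}T_mx^{-m}\in\Hom(W,W((x)))$ satisfying
\begin{align}
&\frac{1+x/x_1}{1-x/x_1}\,T(x_1)T(x)-\frac{1+x_1/x}{1-x_1/x}\,T(x)T(x_1)
\nonumber\\
&\qquad=-2\,\frac{1+p}{1-p}\left(\delta\left(\frac{px}{x_1}\right)
-\delta\left(\frac{x}{px_1}\right)\right),\label{evir}
\end{align}
where the denominators on the left are expanded as geometric series.

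Following \cite{li3}, let $V$ be the Clifford vertex superalgebra (see
\cite{ffr}) with odd generators $e^{(s)}$, $s\in\Z$, and relations
\[
Y(e^{(s)},x_1)Y(e^{(s')},x_2)+Y(e^{(s')},x_2)Y(e^{(s)},x_1)
=2\delta_{|s-s'|,1}\,x_1^{-1}\delta\left(\frac{x_2}{x_1}\right).
\]
The group $\Z$ acts on $V$ by $\sigma_n(e^{(s)})=e^{(s+n)}$, and we take
$\chi(n)=p^n$.

\begin{prop}\label{pvir}
Let $W$ be a $\Z$-covariant $\phi$-coordinated quasi $V$-module and let
$s\in\Z$. Then $T(x)=Y_W(e^{(s)},x)$ satisfies \eqref{evir}, as well as
\begin{equation}\label{eanti}
T(x_1)T(x)+T(x)T(x_1)
=2\delta\left(\frac{px}{x_1}\right)+2\delta\left(\frac{x}{px_1}\right).
\end{equation}
\end{prop}

\begin{proof}
Take $u=v=e^{(s)}$, so that \eqref{eloc} holds with $r=1$, $f_1=-1$ and
$u^{(1)}=v^{(1)}=e^{(s)}$. The singular part of $Y(\sigma_nu,z)v$ is
$2z^{-1}\vac$ for $n=\pm1$ and is zero otherwise. Hence Theorem~\ref{tmain}
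gives \eqref{eanti}. Now use Corollary~\ref{cweight} with $h(t)=(t+1)/(t-1)$.
The simple pole of $h$ at $1$ contributes nothing, since $Y(u,z)v\in zV[[z]]$.
The right side is therefore
$2h(p)\delta(px/x_1)+2h(p^{-1})\delta(x/(px_1))$. As
$h(p)=-h(p^{-1})=-(1+p)/(1-p)$, this is \eqref{evir}.
\end{proof}

\begin{rem}
The converse, stated as Theorem 5.7 in the arXiv version of \cite{li3}, needs an
additional hypothesis, because \eqref{evir} allows a pole at
$t=-1\notin\chi(\Z)$. To see this, let $c\in\C$ and let $A$ be the Clifford
algebra with relations
\[
T_mT_n+T_nT_m=\bigl(2p^m+2p^{-m}+(-1)^mc\bigr)\delta_{m+n,0}.
\]
The module $W=A/\sum_{n>0}AT_n$ is nonzero, and $T(x)\in\Hom(W,W((x)))$. On it,
\eqref{eanti} holds with the extra term $c\,\delta(-x/x_1)$. Multiplying by
$(t-p)(t-p^{-1})(t+1)$ shows that $\langle T(x_1)T(x)\rangle$ and
$-\langle T(x)T(x_1)\rangle$ are the expansions at $\infty$ and $0$ of one
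function $R\in W(t)$, whose poles in $\C^\times$ are simple and lie in
$\{p,p^{-1},-1\}$. Comparing modes gives $R(t)=-t^{-N}R(1/t)$, so $R(1)=0$. Thus,
for $h(t)=(t+1)/(t-1)$, the function $hR$ is regular at $\pm1$.
Lemma~\ref{lres} for $R$, with the linear independence of the series
$\delta(\lambda/t)$, gives $\Res_zR(p^{\pm1}e^z)=2\delta_{N,0}w$. The same lemma
for $hR$ then gives \eqref{evir}. So $W$ is a restricted $\Vir_{p,-1}$-module for
every $c$. For $c\neq0$ it violates \eqref{eanti}, and hence it does not come
from a $\Z$-covariant quasi $V$-module. Here $c=2T_0^2-4$; the elements $T_n^2$
were shown to be central in $\Vir_{p,-1}$ by Bouwknegt and Pilch
\cite[Theorem 4.2]{bp}.
\end{rem}

\begin{thebibliography}{CLTW}

\bibitem[ACJ]{acj}
I. I. Anguelova, B. Cox and E. Jurisich, $N$-point locality for vertex
operators: normal ordered products, operator product expansions, twisted vertex
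algebras, arXiv:1307.4830.

\bibitem[BP]{bp}
P. Bouwknegt and K. Pilch, The deformed Virasoro algebra at roots of unity,
\emph{Commun. Math. Phys.} {\bf 196} (1998), 249--288; arXiv:q-alg/9710026.

\bibitem[CLTW]{cltw}
F. Chen, X. Liao, S. Tan and Q. Wang, $(G,\chi_\phi)$-equivariant
$\phi$-coordinated quasi modules for vertex algebras, arXiv:2103.10038.

\bibitem[EK]{ek}
P. Etingof and D. Kazhdan, Quantization of Lie bialgebras, V,
\emph{Selecta Math. (N.S.)} {\bf 6} (2000), 105--130.

\bibitem[FFR]{ffr}
A. Feingold, I. Frenkel and J. Ries, \emph{Spinor Construction of Vertex
Operator Algebras, Triality, and $E_8^{(1)}$}, Contemp. Math. {\bf 121}, Amer.
Math. Soc., 1991.

\bibitem[FHL]{fhl}
I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex
operator algebras and modules, \emph{Mem. Amer. Math. Soc.} {\bf 104} (1993).

\bibitem[FLM]{flm}
I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator Algebras and the
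Monster}, Academic Press, 1988.

\bibitem[FR]{fr}
E. Frenkel and N. Reshetikhin, Towards deformed chiral algebras,
arXiv:q-alg/9706023.

\bibitem[GK]{gkk}
M. Golenishcheva-Kutuzova and V. Kac, $\Gamma$-conformal algebras,
arXiv:q-alg/9709006.

\bibitem[JKLT]{jklt}
N. Jing, F. Kong, H. Li and S. Tan, $(G,\chi_\phi)$-equivariant
$\phi$-coordinated quasi modules for nonlocal vertex algebras,
arXiv:2008.05982.

\bibitem[K]{kong}
F. Kong, Quantum affine vertex algebra at root of unity, arXiv:2604.04666.

\bibitem[Li1]{li1}
H. Li, Nonlocal vertex algebras generated by formal vertex operators,
\emph{Selecta Math. (N.S.)} {\bf 11} (2005), 349--397.

\bibitem[Li2]{li2}
H. Li, $\phi$-coordinated quasi modules for quantum vertex algebras,
\emph{Commun. Math. Phys.} {\bf 308} (2011), 703--741; arXiv:0906.2710.

\bibitem[Li3]{li3}
H. Li, $G$-covariant $\phi$-coordinated quasi modules for quantum vertex
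algebras, arXiv:1212.5102.

\bibitem[SKAO]{skao}
J. Shiraishi, H. Kubo, H. Awata and S. Odake, A quantum deformation of the
Virasoro algebra and the Macdonald symmetric functions,
\emph{Lett. Math. Phys.} {\bf 38} (1996), 33--51.

\bibitem[Z]{zhu}
Y. Zhu, Modular invariance of characters of vertex operator algebras,
\emph{J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.

\end{thebibliography}

\end{document}
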